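# Normality of orbit closures and smoothness of sheets in the enhanced and exotic modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orbit closure in the enhanced $\mathrm{GL}_n$-module and in Kato's exotic $\mathrm{Sp}_{2n}$-module is normal and Cohen–Macaulay, with rational singularities in characteristic zero. In particular, the normality conjecture of Achar, Henderson and Jones holds in every characteristic. The proof works in families. It shows that every sheet is smooth, that its geometric quotient is an affine space, and that the closures of its orbits form a flat family.

## 1. Introduction

Let $k$ be an algebraically closed field. Throughout, $(G,W)$ is one of the following.

* **Enhanced case:** $\dim V=n$, $G=\mathrm{GL}(V)$ and $W=V\oplus\operatorname{End}V$.
* **Exotic case:** $\operatorname{char}k\ne2$, $V$ is symplectic of dimension $2n$, $G=\mathrm{Sp}(V)$ and $W=V\oplus\{x\in\operatorname{End}V: x=x^*\}\cong V\oplus\Lambda^2V$.

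In both cases the nilpotent orbits are indexed by the bipartitions $(\mu;\nu)$ of $n$ [AH, Kat]. A *sheet* is an irreducible component of one of the varieties $W_{(d)}=\{y\in W:\dim Gy=d\}$.

### Previous results

Ambrosio, Carnovale, Esposito, Saunders and Topley [ACEST, Theorem A] prove that the fibres of $W\to W/\!/G$ are irreducible normal complete intersections. These fibres are the closures of the orbits of maximal dimension. They also prove that Jordan classes are smooth (Theorem B) and classify the sheets (Theorem D). They do not determine the singularities of the other orbit closures or of the sheets, or construct quotients of the sheets.

Achar, Henderson and Jones conjectured that all enhanced nilpotent orbit closures over $\mathbb C$ are normal [AHJ, Conjecture 1.1]. They proved this for a restricted class of orbits and in low dimensions, and proved regularity in codimension one in general. For orbits with zero vector component, normality is due to Kraft–Procesi [KP] and Donkin [Don] in the enhanced case, and to Ohta [Oht] in the exotic case over $\mathbb C$. For smoothness of the sheets of $\mathfrak{gl}_n$ and of its symmetric pairs, see [Bon, Bul].

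### New results

**Theorem 1.** *Let $O$ be any $G$-orbit in $W$.*

1. *The closure $\overline O$ is normal and Cohen–Macaulay, and $k[\overline O]$ has a good filtration.*
2. *If $\operatorname{char}k=0$, then $\overline O$ has rational singularities. In the exotic case it is also factorial and Gorenstein.*

**Theorem 2.** *The sheets of $W$ are pairwise disjoint, and each contains exactly one nilpotent orbit. Let $S$ be the sheet containing the orbit $(\mu;\nu)$, and put $B=\mathbb A^{\mu_1+\nu_1}$.*

1. *$S$ is smooth. There is a smooth morphism $S\to B$ which is a geometric quotient and has a section.*
2. *The normalisation $\mathcal X$ of $\overline S$ is Cohen–Macaulay. The quotient map extends to a flat morphism $\mathcal X\to B$, whose scheme-theoretic fibres map isomorphically onto the closures of the orbits in $S$.*
3. *Suppose $\operatorname{char}k=0$. The $G$-module $k[\overline O]$ is the same for all orbits $O\subset S$. The variety $\overline S$ is normal if and only if one of $\mu,\nu$ is empty and the other is a rectangle. The normalisation of the closure of any sheet or Jordan class has rational singularities.*

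Theorem 1 extends the normality in [ACEST, Theorem A] from the orbits of maximal dimension to all orbits. It settles the Achar–Henderson–Jones conjecture and its exotic analogue. The first sentence of Theorem 2 can also be extracted from [ACEST]; parts 1–3 are new.

### Method

As in [KP, Oht, AHJ], we build an orbit closure by adding one column at a time to its diagram, using classical invariant theory. Those papers study the normality of an auxiliary quiver variety, and this is the step left open in [AHJ]. We bypass that step, and make no claim about the quiver variety. Instead we carry an equivariant free resolution through the induction. If columns are added in increasing order, its weights stay in a range where the modules of covariants are Cohen–Macaulay.

The use of weight ranges is inspired by [Tel, SV], and the use of good filtrations by [Don]. For general linear groups, the Cohen–Macaulay property of these modules of covariants is known [BLV], [RSV, Appendix]. For symplectic groups in characteristic zero, compare [SV]. We also need bounds on the syzygies, so we give a uniform proof in Section 4.

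## 2. Orbits

We regard $(v,x)\in W$ as a $k[t]$-module with a marked element. For a vector space $V_0$, the map $\iota(v,x)=((v,0),x\oplus x^t)$ embeds the enhanced module of $V_0$ in the exotic module of $V_0\oplus V_0^*$. We use two known facts.

**(O1)** [AH, Proposition 2.3, Lemma 2.5, Proposition 2.8]. The enhanced nilpotent orbit $(\mu;\nu)$ is represented by $V=\bigoplus_j k[t]/(t^{\mu_j+\nu_j})$ with $v=(t^{\nu_j})_j$. The Jordan type of $x$ on $V/k[x]v$ is $(\nu_j+\mu_{j+1})_j$. The orbit has dimension $n^2-\sum m^2+|\mu|$, where $m$ runs over the column lengths of $\mu$ and $\nu$.

**(O2)** [ACEST, Theorem A(1)], extending [AH, §6] and [Spr]. The map $\iota$ induces a bijection from enhanced to exotic orbits. It is an isomorphism for the closure orders, and it doubles dimensions.

Decomposing into generalised eigenspaces, we see that an orbit is given by bipartitions $(\mu^s;\nu^s)$, for $s\in k$, of total size $n$. The stabiliser is the product of the stabilisers of the summands, so the codimension of the orbit is additive in $s$.

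Encode a column of length $m$ of $\mu^s$ by the pair $(2m,s)$, and a column of length $m$ of $\nu^s$ by $(2m+1,s)$. A *type* is a sequence of integers
$$\mathbf q=(q_1\le\dots\le q_r),\qquad q_i\ge2,\qquad \sum\lfloor q_i/2\rfloor=n.$$
Types correspond to bipartitions, with $r=\mu_1+\nu_1$. For $\mathbf s\in k^r$, let $O(\mathbf q,\mathbf s)$ be the orbit with columns $(q_i,s_i)$. Every orbit has this form. It determines, and is determined by, the type $\mathbf q$ and the polynomials
$$p_q=\prod_{i:\,q_i=q}(t-s_i).$$

Define an integer $c(q)$ and an interval $I(q)$ by the following table.

| | $c(q)$ | $I(q)$ |
|---|---|---|
| enhanced | $\lceil q/2\rceil\lfloor q/2\rfloor$ | $[-\lceil q/2\rceil,\lfloor q/2\rfloor]$ |
| exotic | $\binom q2$ | $[-(q-1),q-1]$ |

The intervals increase with $q$. By (O1) and (O2),
$$\operatorname{codim}_W O(\mathbf q,\mathbf s)=c(\mathbf q):=\sum_i c(q_i). \tag{2.1}$$

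Put $h_i=\prod_{q\ge i}p_q$. By (O1), the enhanced orbit $O(\mathbf q,\mathbf s)$ is represented by
$$V=\bigoplus_{j\ge1}k[t]/(h_{2j}),\qquad v=\Big(\prod_{q>2j,\ q\text{ odd}}p_q\Big)_{j\geq 1}, \tag{2.2}$$
and $V/k[x]v$ has invariant factors $h_3,h_5,\dots$. Applying $\iota$, we see that in the exotic case $V/k[x]v$ has invariant factors $h_2,h_3,h_4,\dots$.

## 3. Tilting resolutions

A finite-dimensional module $T$ for a connected reductive group is *tilting* if $T$ and $T^*$ have good filtrations. In characteristic zero these conditions are automatic. We use the following standard facts; see [Jan, II.4 and II.E], and [vdK] for restriction to the symplectic group.

* Modules with a good filtration have no higher group cohomology.
* Good filtrations are preserved by direct summands, tensor products, restriction to Levi subgroups, and restriction from $\mathrm{GL}_{2n}$ to $\mathrm{Sp}_{2n}$.
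* If a $K\times H$-module has a good filtration, so does the $K$-module of its $H$-invariants.

By the straightening laws [DP, Bof], the coordinate rings of $\operatorname{Hom}(F,E)$ and $\Lambda^2E$ have good filtrations for $\mathrm{GL}(E)\times\mathrm{GL}(F)$ and $\mathrm{GL}(E)$ respectively. So do the ideals of their closed rank loci.

Let a connected reductive group $K$ act on a polynomial ring $A$ that has a good filtration. Call an equivariant $A$-module *tilting free* if it has the form $T\otimes A$ with $T$ tilting. We have
$$\operatorname{Ext}^i_{K,A}(T\otimes A,M)=H^i(K,T^*\otimes M),$$
which vanishes for $i>0$ if $M$ has a good filtration. Hence morphisms in the equivariant derived category between bounded complexes of tilting free modules are homotopy classes of chain maps. Taking successive mapping cones gives the following.

**Lemma 3.1.** *Let $M_\bullet$ be a bounded equivariant complex such that each $M_i$ has a finite tilting free resolution $P_{i,\bullet}$. Then $M_\bullet$ is isomorphic in the derived category to a complex with terms $P_l=\bigoplus_{i+j=l}P_{i,j}$.* ∎

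**Lemma 3.2.** *Suppose that a central cocharacter of $K$ grades $A$ positively, with $A_0=k$. Let $\Omega$ be the set of weights in a bounded convex Weyl-invariant set. Let $M$ be a finitely generated equivariant $A$-module, Cohen–Macaulay of codimension $c\ge1$. Assume that $M$ and $\operatorname{Ext}^c_A(M,A)$ have good filtrations, and that the weights of $\operatorname{Tor}^A_*(M,k)$ lie in $\Omega$.*

*Then $M$ has a resolution $0\to T_c\otimes A\to\dots\to T_0\otimes A$, with each $T_i$ tilting with weights in $\Omega$. If $M=A/J$ and $J$ has a good filtration, one can take $T_0=k$.*

*Proof.* Let $\mathcal T$ be the class of modules $T\otimes A$ with $T$ tilting with weights in $\Omega$. It is closed under summands. Indeed, if $P$ is such a summand, then $P/A_+P$ is tilting and $A_+P$ has a good filtration. So $P\to P/A_+P$ splits over $K$, and $P\cong(P/A_+P)\otimes A$.

The objects isomorphic to bounded complexes with terms in $\mathcal T$ form a triangulated subcategory $\mathcal C$ of the derived category. It contains $L\otimes A$ for every finite-dimensional $L$ with weights in $\Omega$. This follows by induction on highest weights: for dominant $\lambda\in\Omega$, the indecomposable tilting module $T(\lambda)$ has weights in $\Omega$, contains the simple module $L(\lambda)$ once, and otherwise has lower composition factors.

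Next, $\mathcal C$ contains every bounded complex $C$ of finitely generated equivariant modules for which $H_*(C\otimes_A^Lk)$ has weights in $\Omega$. To see this, let $d$ be the lowest internal degree in which $C$ has homology. The degree $d$ part $C^{(d)}$ is quasi-isomorphic to that of $C\otimes^L_Ak$, so $C^{(d)}\otimes A\in\mathcal C$. Passing to the cone of $C^{(d)}\otimes A\to C$ removes the degree $d$ part of $H_*(C\otimes^L_Ak)$ and leaves the rest unchanged. Now use induction on the dimension of this homology.

So $M$ is represented by a bounded complex $P_\bullet$ with terms in $\mathcal T$. Let $j$ be the smallest index with $P_j\neq0$, and suppose $j<0$. Since $\operatorname{Ext}^{-j}_{K,A}(P_j,M)=0$, the inclusion of $P_j$ in $P_\bullet$ is null-homotopic. Thus $P_{j+1}\to P_j$ is split surjective, and we can cancel $P_j$. Repeating this removes all negative terms. The dual complex represents $\operatorname{Ext}^c_A(M,A)[-c]$, so the same argument applied to the dual removes all terms with $j>c$.

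For the last assertion, apply the construction to $J$, stopping after the removal of negative terms. This gives a resolution of $A/J$ with $P_0=A$. Removing its terms with $j>c$ does not change $P_0$. ∎

## 4. Syzygies of modules of covariants

A module for a general linear or symplectic group has *range* $I$ if all standard coordinates of all its weights lie in $I$. Consider two situations.

**(GL)** Let $\dim F=\dim U+a$ and $\dim E=\dim U+b$, with $a,b\ge1$. Put
$$H=\mathrm{GL}(U),\qquad K=\mathrm{GL}(E)\times\mathrm{GL}(F),\qquad c=ab,$$
$$Z=\operatorname{Hom}(U,E)\times\operatorname{Hom}(F,U),\qquad N=\operatorname{Hom}(F,E),\qquad \pi(\alpha,\beta)=\alpha\beta.$$

**(Sp)** Let $U$ be symplectic and $\dim E=\dim U+q$, with $q\ge2$. Put
$$H=\mathrm{Sp}(U),\qquad K=\mathrm{GL}(E),\qquad a=b=q-1,\qquad c=\tbinom q2,$$
$$Z=\operatorname{Hom}(U,E),\qquad N=\Lambda^2E.$$
Here $\pi(\alpha)$ is the pullback of the symplectic form along $\alpha^t:E^*\to U^*$.

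Let $A=k[N]$. Let $D\subset N$ be the locus of rank at most $\dim U$, which has codimension $c$. By the first fundamental theorem [DP], $\pi$ identifies $k[Z]^H$ with $k[D]$. Over the locus $D^\circ$ of rank exactly $\dim U$, the map $\pi$ is a principal $H$-bundle. The complements of $D^\circ$ in $D$ and of $\pi^{-1}(D^\circ)$ in $Z$ have codimension at least two.

For a finite-dimensional $H$-module $T$, put $M_T=(T\otimes k[Z])^H$. This is a finitely generated $A$-module.

**Proposition 4.1.** *Let $T$ be a tilting $H$-module with range $[-a,b]$. Then $M_T$ has a $K$-equivariant resolution*
$$0\to T_c\otimes A\to\dots\to T_0\otimes A,$$
*where the $T_i$ are tilting, with range $[-a,0]$ for $\mathrm{GL}(E)$ and, in case (GL), range $[0,b]$ for $\mathrm{GL}(F)$. If $T=k$, one can take $T_0=k$.*

*Proof.* Write $E=ke\oplus E'$. Let $\sigma$ be the cocharacter of $\mathrm{GL}(E)$ with weight $-1$ on $e$ and weight $0$ on $E'$. In this proof, "degree" means $\sigma$-weight.

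**Step 1: $\operatorname{Tor}^A_*(M_T,k)$ has the stated ranges.**

Write $\alpha=(\xi,\alpha')$ with $\xi\in U^*$, so that $Z=U^*\times Z'$. In case (Sp), put $F=E'^*$ and let $\beta:F\to U^*\cong U$ be the transpose of $\alpha'$. In both cases $\dim F=\dim U+a$. The variables of $A$ have degree $0$ or $1$, and those of degree $1$ pull back to the entries of $\xi\beta\in F^*$.

Let $\mathcal K$ be the Koszul complex of $k[Z]$ on these entries. Its degree $d$ part $\mathcal K^{(d)}$ has terms
$$\Lambda^iF\otimes\operatorname{Sym}^{d-i}U\otimes k[Z'].$$
We claim that $(T\otimes\mathcal K^{(d)})^H$ is exact for $d>a$. This is clear if $U=0$.

Otherwise, let $\mathbb P$ be the space of lines in $U^*$, and consider
$$\mathcal Z=\{([\xi],z')\in\mathbb P\times Z':\xi\beta=0\}.$$
This is a vector subbundle of codimension $\dim F$. The Koszul resolution of $\mathcal O_{\mathcal Z}(d)$ has terms $\Lambda^iF\otimes\mathcal O(d-i)$. They have no higher cohomology, because $d-i>-\dim U$. Hence $\mathcal K^{(d)}\simeq R\Gamma(\mathcal Z,\mathcal O(d))$.

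Fix a line $\ell=k\xi\subset U^*$, with stabiliser $Q\subset H$, so that $\mathbb P=H/Q$. The terms of $T\otimes\mathcal K^{(d)}$ have good filtrations. By Frobenius reciprocity, $(T\otimes\mathcal K^{(d)})^H$ therefore computes
$$H^*\big(Q,\ T\otimes\ell^{-d}\otimes k[\mathcal Z_\ell]\big). \tag{4.1}$$

Choose a cocharacter $\tau$ of $H$ with weight $1$ on $\ell$, whose weights on $U^*$ are $(1,0,\dots,0)$ in case (GL) and $(1,0,\dots,0,-1)$ in case (Sp). It is central in a Levi factor of $Q$, and has positive weights on the Lie algebra of the unipotent radical $Q_u$.

The weights of $\tau$ on the fibre $\mathcal Z_\ell$ are nonnegative. Indeed, $\beta$ takes values in $\ker\xi$, which has nonnegative weights, and in case (GL) the remaining component $\alpha'$ lies in $U^*\otimes E'$. The weights of $\tau$ on $T$ are at most $a$. So all $\tau$-weights of the coefficient module in (4.1) are at most $a-d<0$. Since $k[Q_u]$ has nonpositive weights, the Hochschild complex shows that the $Q_u$-cohomology of this module has only negative weights. Thus (4.1) vanishes by the Hochschild–Serre spectral sequence. This proves the claim.

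Taking the Koszul complex on the remaining variables, which have degree $0$, shows that $\operatorname{Tor}^A_*(M_T,k)$ has degrees in $[0,a]$. This is the required range for $\mathrm{GL}(E)$. In case (GL), replacing $(U,E,F)$ by $(U^*,F^*,E^*)$ exchanges $a$ and $b$, and gives the range for $\mathrm{GL}(F)$.

**Step 2: $M_T$ is Cohen–Macaulay.**

Put $\chi=(\det E)^{-a}\otimes(\det F)^b$ in case (GL), and $\chi=(\det E)^{-a}$ in case (Sp). The module $T^\dagger=T^*\otimes(\det U)^{b-a}$ is again tilting with range $[-a,b]$. We prove that
$$R\operatorname{Hom}_A(M_T,A\otimes\chi)\cong M_{T^\dagger}[-c]. \tag{4.2}$$

On the smooth variety $D^\circ$, the module $M_T$ is the vector bundle associated with $T$. The normal bundle of $D^\circ$ is $\operatorname{Hom}(\ker\beta,\operatorname{coker}\alpha)$ in case (GL), and $\Lambda^2\operatorname{coker}\alpha$ in case (Sp). Its determinant is associated with $\chi^{-1}\otimes(\det U)^{b-a}$. This proves (4.2), equivariantly, away from $D\setminus D^\circ$.

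Both $M_{T^\dagger}$ and $\operatorname{Ext}^c_A(M_T,A)$ equal their modules of sections over $D^\circ$. For the first, this follows from the codimension estimate in $Z$. For the second, choose a complete intersection $\operatorname{Spec}A'\subset N$ of codimension $c$ containing $D$. Then $\operatorname{Ext}^c_A(M_T,A)\cong\operatorname{Hom}_{A'}(M_T,A')$, which has depth at least two along $D\setminus D^\circ$.

Hence $\operatorname{Ext}^c_A(M_T,A\otimes\chi)\cong M_{T^\dagger}$. The lower Ext modules vanish, so we obtain a morphism from the right side of (4.2) to the left. Its cone $C$ has $K$-stable support contained in $D\setminus D^\circ$. Since $\chi$ has degree $a$, Step 1 for $T$ and $T^\dagger$ shows that the minimal free complex representing $C$ has generators in degrees $[0,a]$.

Suppose that $C\ne0$. Choose a point $y$ of maximal rank in its support, with $\operatorname{im}y\subset E'$. Then $\sigma$ fixes $y$, and
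$$H_*(C\otimes^L_Ak_y)\text{ has degrees in }[0,a]. \tag{4.3}$$
Choose a $\sigma$-stable complement $E''$ of $\operatorname{im}y$ in $E$. In case (Sp), put $N''=\Lambda^2E''$. In case (GL), put $N''=\operatorname{Hom}(\ker y,E'')$, embedded in $N$ by choosing a complement of $\ker y$.

For $y''\in N''$ we have $\operatorname{rank}(y+y'')=\operatorname{rank}y+\operatorname{rank}y''$. So the derived restriction $C''$ of $C$ to $y+N''$ has nonzero homology of finite length, supported at $y$. Since $\operatorname{rank}y<\dim U$, the number $j$ of variables of degree $1$ on $N''$ satisfies $j>a$.

Let $d_0\le d_1$ be the extreme degrees occurring in $H_*(C'')$. The Koszul complex of $C''$ on these $j$ variables has homology in degrees $d_0$ and $d_1+j$, because in those degrees only $\Lambda^0$, respectively $\Lambda^j$, contributes. By Nakayama's lemma, this remains true after taking the Koszul complex on the variables of degree $0$. The result is $C\otimes^L_Ak_y$. As $d_1+j-d_0>a$, this contradicts (4.3). So (4.2) holds.

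**Step 3.** The $K$-modules $M_T$ and $M_{T^\dagger}$ have good filtrations, as does the ideal of $D$. By Step 1 and (4.2), Lemma 3.2 applies. ∎

## 5. Adding a column

**Theorem 5.1.** *For every type $\mathbf q$ of length $r\geq 1$ there is a $G$-equivariant complex*
$$P_\bullet:\quad0\to P_{c(\mathbf q)}\to\dots\to P_0,\qquad P_i=T_i\otimes k[W\times\mathbb A^r],$$
*with the following properties.*

1. *$T_0=k$, and each $T_i$ is tilting with range $I(q_r)$.*
2. *For every $\mathbf s\in k^r$, the specialisation $P_\bullet(\mathbf s)$ is a resolution of $k[\overline{O(\mathbf q,\mathbf s)}]$, and this ring is normal.*

This implies Theorem 1(1). By (2.1), the length of the resolution equals the codimension, so $\overline O$ is Cohen–Macaulay. A module with a finite left resolution by modules with good filtrations has a good filtration.

We prove Theorem 5.1 by induction on $r$, starting from $r=0$, $W=0$, $P_\bullet=k$. The enhanced case is completed first and is then used in the exotic case.

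### 5.1. The correspondence

Put $q=q_r$ and $m=\lfloor q/2\rfloor$. Let $U$ be a vector space of dimension $n-m$ in the enhanced case, and a symplectic space of dimension $2(n-m)$ in the exotic case. Let $(H,W')$ be the corresponding group and module.

Let $\widehat Z$ be the space of triples $(\alpha,\beta,u)$ with $\alpha:U\to V$ and $\beta:V\to U$, where $u\in V$ if $q$ is even and $u\in U$ if $q$ is odd. In the exotic case we require $\beta=\alpha^*$. For $s\in k$, define $\pi_s:\widehat Z\to W$ and $\rho_s:\widehat Z\to W'$ by
$$\begin{array}{lll}
\pi_s=(u,\ \alpha\beta+s),&\rho_s=(\beta u,\ \beta\alpha+s)&\text{if $q$ is even},\\
\pi_s=(\alpha u,\ \alpha\beta+s),&\rho_s=(u,\ \beta\alpha+s)&\text{if $q$ is odd}.
\end{array}$$

These are instances of Section 4, with $[-a,b]=I(q)$ and $c=c(q)$:

* If $q$ is even, take $E=V$, and $F=V$ in the enhanced case. Then $\widehat Z=Z\times V$, $W=N\times V$ and $\pi_0=\pi\times\mathrm{id}$.
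* If $q$ is odd, take $E=V$ and $F=V\oplus k$ in the enhanced case, and $E=V\oplus k$ in the exotic case. Then $\widehat Z\cong Z$, $W\cong N$ and $\pi_0=\pi$.

Thus $\pi_s$ is the quotient map by $H$ onto a closed subvariety $D_s\subset W$.

Fix $\mathbf s\in k^r$ and put $s=s_r$. Let $\mathbf q',\mathbf s'$ be obtained by deleting the last entries. Write
$$O=O(\mathbf q,\mathbf s),\qquad O'=O(\mathbf q',\mathbf s'),\qquad Y=\overline O,\qquad Y'=\overline{O'}.$$
Let $W^\circ\subset W$ be the open set where $\operatorname{rank}(x-s)\ge\dim U$. Over $D_s\cap W^\circ$ the map $\pi_s$ is a principal $H$-bundle, on which $\alpha$ is injective and $\beta$ is surjective.

An enhanced triple gives an exotic triple
$$\iota(\alpha,\beta,u)=(\alpha\oplus\beta^t,\ \beta\oplus\alpha^t,\ (u,0)),$$
and $\iota$ commutes with both $\pi_s$ and $\rho_s$.

**Lemma 5.2.** *$O\subset W^\circ\cap\pi_s(\rho_s^{-1}O')$.*

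*Proof.* By means of $\iota$, it suffices to treat the enhanced case. Let $(v,x)\in O$. As $q$ is maximal, $\dim\ker(x-s)=m$. Factor $x-s=\alpha\beta$ through $U\cong V/\ker(x-s)\cong\operatorname{im}(x-s)$. Then $\beta\alpha+s$ is the operator induced by $x$.

If $q$ is even, then $\mu^s$ has $m$ rows, and we take $u=v$. If $q$ is odd, then $\nu^s$ has $m$ rows, so $v=\alpha u$ for some $u$ by (O1). The normal form (O1) shows that passing to $\rho_s(\alpha,\beta,u)$ deletes the first column of $\mu^s$, respectively $\nu^s$. On the other generalised eigenspaces, $\alpha$ and $\beta$ are isomorphisms. ∎

### 5.2. Construction of the complex

Let $P'_\bullet$ be the complex for $\mathbf q'$, with tilting modules $T'_i$. These have range $I(q)$, because the intervals increase. Pull $P'_\bullet$ back to $\widehat Z\times\mathbb A^r$ along $(z,\mathbf s)\mapsto(\rho_{s_r}(z),\mathbf s')$ and take $H$-invariants. This gives a $G$-equivariant complex $M_\bullet$ of $k[W\times\mathbb A^r]$-modules, with
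$$M_i=(T'_i\otimes k[\widehat Z])^H\otimes k[\mathbb A^r].$$

After the change of coordinates $x\mapsto x-s_r$, the module $M_i$ is $M_{T'_i}$ tensored with a polynomial ring. Proposition 4.1 gives it a tilting free resolution of length $c(q)$.

On restriction from $K$ to $G$, the terms of this resolution have range $I(q)$. In the enhanced case, a weight coordinate is the sum of a number in $[-a,0]$ and one in $[0,b]$. In the exotic case, it is the difference of two numbers in $[-a,0]$.

Lemma 3.1 now gives a complex $P_\bullet\simeq M_\bullet$ of length $c(\mathbf q')+c(q)$ satisfying (1). Both complexes consist of flat $k[\mathbb A^r]$-modules, so
$$P_\bullet(\mathbf s)\simeq M_\bullet(\mathbf s)=\big(\rho_s^*P'_\bullet(\mathbf s')\big)^H,\qquad M_0(\mathbf s)=k[D_s]. \tag{5.1}$$
It remains to prove (2).

### 5.3. The enhanced case

Let $\widehat Z^+\subset\widehat Z$ be the locus where $\alpha$ is injective if $q$ is odd, and the locus where $\beta$ is surjective if $q$ is even. Its complement has codimension at least two. The quotient $\widetilde D=\widehat Z^+/H$ is a vector bundle over a Grassmannian. The map $\pi_s$ induces a proper map $f:\widetilde D\to D_s$, which is an isomorphism over $D_s\cap W^\circ$.

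Let $T$ be a tilting $H$-module with range $I(q)$, and let $\mathcal V_T$ be the associated bundle on $\widetilde D$. We claim that
$$R\Gamma(\widetilde D,\mathcal V_T)=(T\otimes k[\widehat Z])^H. \tag{5.2}$$
The statement about $H^0$ follows from the codimension estimate.

For the higher cohomology, suppose first that $q$ is odd. The direct image of $\mathcal V_T$ on the Grassmannian of subspaces $U\subset V$ is associated with $T\otimes\operatorname{Sym}(F\otimes U^*)$. This module has a good filtration whose factors $\nabla(\theta)$ satisfy $\theta_1\le m$. The cohomology of such a factor is that of the line bundle of weight $(0^m,\theta)$ on the flag variety of $V$.

If $\theta_1\le0$, this weight is dominant, and the higher cohomology vanishes by Kempf's theorem. If $1\le\theta_1\le m$, all cohomology vanishes. Indeed, on the flag variety of the Levi factor $\mathrm{GL}_{m+1}$, the weight $(0^m,\theta_1)$ gives the pullback of $\mathcal O_{\mathbb P^m}(-\theta_1)$, which has no cohomology. For even $q$, apply the same argument to $U^*\subset V^*$, using the lower bound $-m$ of $I(q)$. This proves (5.2).

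For a fixed injective $\alpha$ (if $q$ is odd) or a fixed surjective $\beta$ (if $q$ is even), $\rho_s$ is a surjective affine-linear function of the other variables. Thus $\rho_s$ is smooth and surjective on $\widehat Z^+$, with irreducible fibres. By induction,
$$\widetilde Y=(\widehat Z^+\cap\rho_s^{-1}Y')/H$$
is a normal irreducible variety of codimension $c(\mathbf q')$ in $\widetilde D$. The complex $\rho_s^*P'_\bullet(\mathbf s')$ descends to a resolution of $\mathcal O_{\widetilde Y}$. By (5.2),
$$M_\bullet(\mathbf s)\simeq R\Gamma(\widetilde Y,\mathcal O_{\widetilde Y}).$$

The left side lies in cohomological degrees $\le0$ and the right side in degrees $\ge0$. So both are concentrated in degree $0$, and $k[D_s]\to\Gamma(\widetilde Y,\mathcal O)$ is surjective. Consequently the closed subvariety $f(\widetilde Y)$ has coordinate ring $\Gamma(\widetilde Y,\mathcal O)$, which is normal.

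By Lemma 5.2, $f(\widetilde Y)$ contains $O$. By (2.1), $\dim\widetilde Y=\dim O$. Hence $f(\widetilde Y)=Y$, which proves (2).

We record two consequences. First,
$$f:\widetilde Y\to Y\text{ is proper and birational, and }Rf_*\mathcal O_{\widetilde Y}=\mathcal O_Y. \tag{5.3}$$
Second, the ideal of $Y$ in $k[D_s]$ is the image of $M_1(\mathbf s)$, and this image vanishes on all of $\rho_s^{-1}Y'$. Therefore, in the enhanced case,
$$\pi_s(\rho_s^{-1}Y')=Y. \tag{5.4}$$

### 5.4. The exotic case

We first prove (5.4) in this case. Its left side is closed, being the image of a closed $H$-stable set under a quotient map. It contains $Y$ by Lemma 5.2.

For the reverse inclusion, call $\alpha\in Z$ in situation (Sp) *minimal* if $\operatorname{rank}\alpha=\operatorname{rank}\pi(\alpha)$. Equivalently, $\operatorname{im}\alpha^t$ is nondegenerate. Every $H$-orbit closure in $Z$ contains a minimal point: use a cocharacter which contracts the radical of $\operatorname{im}\alpha^t$ and fixes a complement of it in $\operatorname{im}\alpha^t$. By Witt's theorem, the minimal points in a fibre of $\pi$ form one orbit. So a closed $H$-stable set which meets a fibre contains all its minimal points. The same holds for $\pi_s$ on $\widehat Z$.

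Let $y\in\pi_s(\rho_s^{-1}Y')$. By (O2), we may assume $y=\iota(y_0)$, with $y_0=(v_0,x_0)$. Consider the matrix $x_0-s$ if $q$ is even, and $(x_0-s\mid v_0)$ if $q$ is odd. Its rank is half that of the corresponding alternating matrix for $y$, so is at most $n-m$. Factor it through $k^{n-m}$ as a product of two matrices, each of the same rank as the product. This gives an enhanced triple $z_0$ over $y_0$ for which $\iota(z_0)$ is minimal.

It follows that $\iota(\rho_s(z_0))\in Y'$. By (O2), $\rho_s(z_0)$ lies in the closure of the enhanced orbit $O(\mathbf q',\mathbf s')$. By the enhanced case of (5.4), $y_0$ lies in the closure of the enhanced orbit $O(\mathbf q,\mathbf s)$. Hence $y\in Y$, as required.

Now let $g\in k[W]$ vanish on $Y$. By (5.4), the bounded complex $\rho_s^*P'_\bullet(\mathbf s')$ becomes exact after inverting $g$. Its terms have no higher $H$-cohomology, so its complex of invariants is then exact too. By (5.1), the homology of $P_\bullet(\mathbf s)$ is supported on $Y$.

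Thus $P_\bullet(\mathbf s)$ is a complex of finite free modules of length $c(\mathbf q)$, with homology supported in codimension at least $c(\mathbf q)$. By the acyclicity lemma [PS], it is a resolution of its zeroth homology $k[W]/J$.

The map $\rho_s$ is smooth where $\alpha$ is injective. Indeed, $\alpha^*$ is then surjective, so the differential $\delta\mapsto\alpha^*\delta+(\alpha^*\delta)^*$ of $\alpha\mapsto\alpha^*\alpha$ maps onto the self-adjoint operators. The vector component of $\rho_s$ is surjective in $u$.

Over $W^\circ$, the pullback of $\operatorname{Spec}k[W]/J$ along the principal bundle $\pi_s$ is the scheme $\rho_s^{-1}Y'$, which is therefore reduced there. By Lemma 5.2, $\operatorname{Spec}k[W]/J$ has support exactly $Y$ and is reduced along $O$. It is Cohen–Macaulay, since its resolution has length equal to its codimension. Hence it is reduced, and equals $Y$.

Finally, $Y$ consists of finitely many orbits, all of even dimension by (O2). So $Y$ is regular in codimension one, and is normal by Serre's criterion. This completes the proof of Theorem 5.1. ∎

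## 6. Rational singularities

In this section $\operatorname{char}k=0$, and we prove Theorem 1(2).

In the enhanced case, $\widetilde Y$ has rational singularities by induction, because $\widehat Z^+\cap\rho_s^{-1}Y'$ is smooth and surjective over both $Y'$ and $\widetilde Y$. By (5.3), so does $Y$.

For the exotic case we use a torus action. The following lemma is in the spirit of the criteria in [FZ].

**Lemma 6.1.** *Let $\Sigma$ be an irreducible normal Cohen–Macaulay affine variety with a nontrivial $\mathbb G_m$-action. Let $y$ be a fixed point which is not isolated in the fixed locus. If $\Sigma\setminus\{y\}$ has rational singularities, then so does $\Sigma$.*

*Proof.* By Kempf's criterion [KM, §5.1], it suffices to show that every homogeneous regular top form $\eta\neq0$ on the smooth locus extends regularly to an equivariant resolution.

For a valuation $w=\lambda\operatorname{ord}_\Delta$, with $\lambda\in\mathbb Q_{>0}$ and $\Delta$ a prime divisor on a smooth model, put $\delta(w)=\lambda(1+\operatorname{ord}_\Delta\eta)$. Put $\delta=0$ for the trivial valuation. By hypothesis, $\delta(w)>0$ if $w$ is nontrivial and has a centre on $\Sigma$ different from $\{y\}$. We must prove $\delta(w)>0$ for each invariant divisorial valuation $w$ with centre $\{y\}$.

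We may assume that the action is faithful. Then $k(\Sigma)=L(z)$, where $L$ is the field of invariants and $z$ has degree one. Write $\eta=z^d\eta_0\wedge dz/z$, with $\eta_0$ a top form of $L$. By invariance, $w$ is the member with $\xi=w(z)$ of the family of valuations
$$w_\xi\Big(\sum f_iz^i\Big)=\min_i\big(w(f_i)+i\xi\big)\qquad(f_i\in L,\ \xi\in\mathbb Q).$$

The restriction $w|_L$ is trivial or a multiple of a divisorial valuation. In the latter case, let $u$ be a local equation of its divisor. Then $w_\xi$ is a monomial valuation in $z$, or in $(u,z)$, so it is trivial or a rational multiple of a divisorial valuation. The form $dz/z$, respectively $du/u\wedge dz/z$, has a simple pole along every such monomial divisor. Hence
$$\delta(w_\xi)=\delta(w_0)+d\xi.$$

Choose nonzero homogeneous generators $g_i$ of $k[\Sigma]$ vanishing at $y$. The valuation $w_\xi$ has a centre on $\Sigma$ exactly when all $w_\xi(g_i)\ge0$. This defines a closed interval with $w(z)$ in its interior. At a finite endpoint some $w_\xi(g_i)$ is zero, so the centre is not $\{y\}$. There $\delta\ge0$, with equality only for the trivial valuation.

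If the degrees of the $g_i$ have both signs, there are two finite endpoints, and at most one gives the trivial valuation. So $\delta(w)>0$ by linearity.

Otherwise, we may assume that all degrees are nonnegative. The interval is then $[\xi_-,\infty)$ with $\xi_-$ finite. The valuation given by the lowest degree has the fixed locus as its centre, and its $\delta$-value is $d$. The fixed locus is not $\{y\}$, so $d>0$. Hence $\delta(w)>\delta(w_{\xi_-})\ge0$. ∎

Now write $V=V_0\oplus V_0^*$, and let $g_t\in G$ act by $t^{-1}$ on $V_0$ and by $t$ on $V_0^*$. The action
$$\gamma(t)(v,x)=(t\,g_tv,\ g_txg_t^{-1})$$
has the enhanced module as its fixed space. It normalises the action of $G$, and every orbit has a fixed point by (O2). So it preserves every orbit.

Suppose that the non-rational locus of an exotic orbit closure $Y$ is nonempty. Choose an orbit $O_1$ open in that locus, a $\gamma$-fixed point $y\in O_1$, and a $\gamma$-stable complement $\mathfrak n$ of $T_yO_1$ in $W$. Put $\Sigma=Y\cap(y+\mathfrak n)$.

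By transversality, $G\times\Sigma\to Y$ is smooth at $(1,y)$. After inverting a $\gamma$-invariant function that is nonzero at $y$, we may therefore assume that $\Sigma$ is irreducible, normal and Cohen–Macaulay, with non-rational locus $\{y\}$.

By (O2), the fixed locus $\Sigma^\gamma$ is the corresponding transverse slice in the enhanced orbit closure. Its dimension at $y$ is $\frac12\dim\Sigma>0$. So the action on $\Sigma$ is nontrivial and $y$ is not an isolated fixed point. This contradicts Lemma 6.1, and $Y$ has rational singularities.

Finally, the stabiliser of an exotic nilpotent element is a semidirect product of a unipotent group and a product of symplectic groups [Sun, §3]. The same follows for every element by decomposing into generalised eigenspaces. Such a group has no nontrivial characters. As $G$ is semisimple and simply connected, $\operatorname{Pic}O=0$. The boundary of $O$ has codimension at least two, so the normal variety $\overline O$ is factorial. Its canonical module is then free, so it is Gorenstein. ∎

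## 7. Sheets

We now prove Theorem 2. Fix a type $\mathbf q$ of length $r$. Let $\Gamma$ be the group of permutations of $\{1,\dots,r\}$ preserving $\mathbf q$. Then $B=\mathbb A^r/\Gamma$ is the $r$-dimensional affine space of tuples $\mathbf p=(p_q)$ of monic polynomials of the prescribed degrees. Write $O_{\mathbf p}$ for the orbit attached to $\mathbf p$, and put
$$S_{\mathbf q}=\bigcup_{\mathbf p\in B}O_{\mathbf p}.$$

### The flat family

Let $\mathcal Y\subset W\times\mathbb A^r$ be the closed subscheme with coordinate ring $H_0(P_\bullet)$. All specialisations of $P_\bullet$ are resolutions. By the local criterion for flatness, $\mathcal Y$ is flat over $\mathbb A^r$, with fibres $\overline{O(\mathbf q,\mathbf s)}$.

These fibres are irreducible, normal and Cohen–Macaulay, and the base is smooth and irreducible. So $\mathcal Y$ is irreducible, normal and Cohen–Macaulay. In particular it is reduced. Hence it is stable under $\Gamma$, and under simultaneous scaling of $W$ and $\mathbb A^r$.

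Choose homogeneous elements $f_i\in k[W]$ which restrict to a basis of $k[\overline{O(\mathbf q,0)}]$. By flatness and graded Nakayama, they form a $k[\mathbb A^r]$-basis of $k[\mathcal Y]$. They are $\Gamma$-invariant, so in every characteristic
$$k[\mathcal Y]^\Gamma=\bigoplus_ik[B]f_i.$$
Thus $\mathcal X=\mathcal Y/\Gamma$ is a closed subvariety of $W\times B$, flat over $B$, and $\mathcal Y=\mathcal X\times_B\mathbb A^r$. The fibre of $\mathcal X$ over $\mathbf p$ is therefore the reduced variety $\overline{O_{\mathbf p}}$. As before, $\mathcal X$ is irreducible, normal and Cohen–Macaulay.

On $\mathcal Y$, each $s_i$ is a root of the characteristic polynomial of $x$. So $\mathcal Y\to W$ is finite, and hence so is the projection $\mathrm{pr}:\mathcal X\to W$.

### The sets $S_{\mathbf q}$ are the sheets

Put $d=\dim W-c(\mathbf q)$. The set $\mathcal X^\circ=\{(y,\mathbf p):y\in O_{\mathbf p}\}$ is the open subset of $\mathcal X$ where the orbit dimension takes its maximal value $d$. Consequently
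$$S_{\mathbf q}=\mathrm{pr}(\mathcal X^\circ)=\mathrm{pr}(\mathcal X)\cap W_{(d)}$$
is irreducible and closed in $W_{(d)}$. The finitely many sets $S_{\mathbf q}$ partition $W$. They are therefore exactly the sheets. The only nilpotent orbit in $S_{\mathbf q}$ is $O(\mathbf q,0)$.

### Proof of parts 1 and 2

Give $S=S_{\mathbf q}$ its reduced structure. We claim that the map $\phi:S\to B$ sending $O_{\mathbf p}$ to $\mathbf p$ is a morphism.

Let $\mathcal I\subset\mathcal O_S[t]$ be the ideal of minors of a fixed size, at most $\dim V$, of the matrix $t-x$ or of $(t-x\mid v)$. It contains $\det(t-x)$, so $\mathcal O_S[t]/\mathcal I$ is coherent on $S$. By Section 2, its fibre at $y$ is $k[t]/(g_y)$, where $g_y$ is a fixed monomial in the polynomials $h_i$.

The degree of $g_y$ is constant and $S$ is reduced, so this sheaf is locally free. Thus $g_y$, the characteristic polynomial of $t$ on its fibres, depends regularly on $y$. Every $h_i$ is an invariant factor of $V$ or of $V/k[x]v$, so it is a quotient of two such polynomials. Also $p_q=h_q/h_{q+1}$. Division by a monic polynomial is a regular operation, which proves the claim.

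The morphism $y\mapsto(y,\phi(y))$ is inverse to $\mathrm{pr}:\mathcal X^\circ\to S$. Therefore $\mathcal X\to\overline S$ is finite and birational, so it is the normalisation. This proves part 2.

The map $\phi$ is identified with $\mathcal X^\circ\to B$, which is flat with the reduced orbits as its fibres. So $\phi$ is smooth, and $S$ is smooth.

Writing (2.2) in the monomial bases of its summands gives a section $\kappa:B\to S$; in the exotic case, compose with $\iota$. An invariant function $g$ on the preimage of an open subset of $B$ equals $g\circ\kappa\circ\phi$. Since $\phi$ is open and its fibres are the orbits, it is a geometric quotient. This proves part 1.

### Proof of part 3

Let $\operatorname{char}k=0$. Each isotypic component of $k[\mathcal X]$ is a graded summand of a free $k[B]$-module, so it is free. Hence the multiplicities in $k[\overline{O_{\mathbf p}}]$ do not depend on $\mathbf p$. In particular $k[\mathcal X]^G=k[B]$.

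The variety $\overline S$ is normal exactly when $k[W]\to k[\mathcal X]$ is surjective. Since $\mathcal X$ is closed in $W\times B$, this is equivalent to the surjectivity of $k[W]^G\to k[B]$. In degree one, $k[W]^G$ is spanned by the trace, while the dimension of $k[B]_1$ is the number of distinct $q_i$. So normality forces all $q_i$ to be equal.

Conversely, if all $q_i$ equal $q$, the characteristic polynomial is a power of $p_q$, and its coefficients generate $k[B]$. Finally, all $q_i$ are equal exactly when one of $\mu,\nu$ is empty and the other is a rectangle.

A variety which is flat over a smooth base, and whose fibres have rational singularities, has rational singularities [Elk]. By Theorem 1, this applies to $\mathcal X$.

It remains to treat Jordan classes; for the adjoint representation the corresponding result is Broer's [Bro]. A Jordan class $\mathfrak J\subset S$ is the union of the orbits with a given multiset of nonempty bipartitions $(\mu^s;\nu^s)$ [ACEST, Theorem B]. Let $d_1,\dots,d_l$ be the multiplicities in this multiset.

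Assigning eigenvalues to these bipartitions defines a finite map from the affine space $B'=\prod_i\mathbb A^{d_i}/\mathfrak S_{d_i}$ to $B$. The locus where all eigenvalues are distinct is the full preimage of its image, and the map is injective there. So $\mathcal X\times_BB'$ is finite and birational over $\overline{\mathfrak J}$. It is flat over $B'$ with orbit closures as fibres, so it is irreducible and has rational singularities. It is therefore the normalisation of $\overline{\mathfrak J}$. ∎
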